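\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.5cm]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\dm}{\Delta m}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\vac}{|0\rangle}

\begin{document}

\title{Particle propagation in a slowly expanding universe\\ to all orders in the coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the damping of the propagator of a heavy particle in an expanding universe. The particle is the lighter member of a scalar doublet coupled to conformal radiation, treated as a two-level atom. At one loop its decay rate is Planckian, and hence exponentially small when the Hubble rate $H$ is far below the gap $\dm$. We show that the exact damping is instead a power law. For every smooth expansion of finite duration and every coupling $0<g^2<8\pi^2$, we prove that the leading term for slow expansion is an explicit quadratic functional of $H$. The coupling enters only through a flat-space time delay $\tau\ge g^2/(4\pi\dm)$. A long de Sitter epoch gives the rate $\tau^2H^3/48\pi^2$. The same functional covers a universe filled with radiation. The proof does not expand in the coupling.
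\end{abstract}

\section{Introduction}

In this paper we determine how a slow cosmological expansion damps the propagator of a particle that is stable in flat spacetime. We use the model of Arteaga \cite{A07,A08}, in which two heavy scalar fields with mass difference $\dm$ interact with a conformally coupled field. He obtained the one-loop decay rate of the lighter field,
\begin{equation}\label{oneloop}
\Gamma_{\text{1-loop}}=\frac{g^2}{8\pi}\,\frac{\dm}{e^{\dm/T}-1},
\end{equation}
where $T$ is the local temperature in a hot universe and $T=H/2\pi$ in the de Sitter vacuum. He also found that the propagator acquires the factor $\exp(-\frac12\int\Gamma\,\dd t)$ at long times. Three points motivate going further.

First, the related results that we know are perturbative. In de Sitter space there are lowest-order decay probabilities for general masses \cite{BEM}, one-loop propagators \cite{MM,CS} and two-loop sunset diagrams \cite{JLR}. For other scale factors there are resummations of the lowest-order process \cite{A08,HPBZ}. None of these controls the higher orders.

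Second, the higher orders matter. Equation \eqref{oneloop} describes excitation across the gap, and vanishes faster than any power of $T/\dm$. The damping of a propagator also counts processes that leave the particle in its lower level, as stressed in \cite{A08}. Scattering and pair creation of soft quanta are of this kind, and carry no Boltzmann factor.

Third, slow expansion is an adiabatic problem without a spectral gap. The general theorems for such problems \cite{Bornemann,AE} show that transitions disappear in the limit, but do not give their size. Leading terms are known for classical sources \cite{KT}, and for a two-level system with a weak dephasing coupling \cite{JMS}.

We obtain the leading term of the damping, with its exact coefficient, at fixed coupling and for an arbitrary expansion history. It dominates \eqref{oneloop} at every nonzero coupling in our range once the expansion is slow enough. The main step is to prove that the atom acts on soft states with many quanta as a pure time delay. This picture is familiar from the Fermi-liquid description of quantum impurities \cite{Nozieres,AL}; here it is derived from the Hamiltonian, with an estimate in norm.

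Section 2 defines the model. Section 3 states the result and extracts the decay rates. Section 4 treats soft scattering in flat spacetime, and section 5 transfers it to cosmology, which completes the proof. Section 6 discusses the scope of the result. Units are such that $\hbar=1$ and light has unit speed; $c,c'$ denote constants that may change from line to line.

\section{The model}

The metric is $\dd s^2=-\dd t^2+a^2(t)\dd\mathbf x^2$, with $H=\dot a/a$ and conformal time $\dd\eta=\dd t/a$. The fields of \cite{A07} interact through the Lagrangian $gM\phi_m\phi_M\chi$. For $\dm=M-m\ll M$, a particle at rest is a two-level atom \cite{APV}, with states $|m\rangle$ and $|M\rangle$. Its Hamiltonian, in the interaction picture of $\chi$, is
\begin{equation}\label{model}
\dm\,|M\rangle\langle M|-E_0-\lambda\sigma\!\int\!\dd s\,\rho(s)\chi(t+s),\qquad \lambda=\frac g2 .
\end{equation}
Here $\sigma=|m\rangle\langle M|+|M\rangle\langle m|$, $\chi(t)$ is the field on the worldline, and $E_0$ renormalizes the mass. The function $\rho\ge0$ is smooth, even and compactly supported, with unit integral. It gives the atom a fixed size as measured by light signals; in flat spacetime it is equivalent to a spherical profile. We take \eqref{model} as the definition of the model, and call its evolution operator $U(t,t')$. The rescaled retarded propagator of \cite{A07} is then
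\begin{equation}
\bar G_{\rm R}(t,t')=\frac{\theta(t-t')}{2m}\big[e^{-im(t-t')}G(t,t')-\text{c.c.}\big],\qquad G(t,t')=\langle m,0|U(t,t')|m,0\rangle .
\end{equation}

Let $j(t)=\frac1{2\pi}\int_0^\infty\dd\omega\sqrt\omega\,(b_\omega e^{-i\omega t}+\text{h.c.})$ be the field on an inertial worldline in flat spacetime, with Hamiltonian $\cH_0$. Write $j(h)=\int hj\,\dd t$. Then
\begin{equation}
\langle0|j(t)j(t')\vac=\frac{-1}{4\pi^2(t-t'-i0)^2},\qquad [j(t),j(h)]=\frac i{2\pi}h'(t).
\end{equation}
In the conformal vacuum,
\begin{equation}\label{chi}
\chi(t)=f'(t)\,j(f(t)),\qquad f(t)=\eta(t).
\end{equation}
This standard property underlies the conformal equivalences between detectors in \cite{Hotta}. Radiation at conformal temperature $\theta$ has the two-point function of \eqref{chi} with $f=-e^{-2\pi\theta\eta}$. On the worldline, a thermal epoch is therefore identical to a vacuum epoch with scale factor $ae^{2\pi\theta\eta}$ and Hubble rate
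\begin{equation}\label{Htilde}
\tilde H=H+2\pi\theta/a .
\end{equation}
So it suffices to treat the vacuum. We call \emph{history} any smooth function $H(t)$ of compact support. Every finite epoch, with or without radiation, is part of a history.

For $f(t)=t$ the evolution is $U_0(t,0)=e^{i\cH_0t}e^{-i\cH t}$, where
\begin{equation}
\cH=\dm\,|M\rangle\langle M|+\cH_0-\lambda\sigma j(\rho)-E_0
\end{equation}
is the Ohmic spin-boson Hamiltonian, with Kondo parameter $g^2/8\pi^2$. We fix $E_0$ so that its spectrum starts at zero. By lemma \ref{ising} below, for $g^2<8\pi^2$ it has a unique ground state $\Omega$, with $Z=|\langle\Omega|m,0\rangle|^2>0$ and finite static polarizability
\begin{equation}
\alpha=\int_{-\infty}^\infty C(s)\,\dd s,\qquad C(s)=\langle\sigma\Omega,e^{-|s|\cH}\sigma\Omega\rangle .
\end{equation}

Before and after the expansion, $f$ equals affine maps $\ell_-$ and $\ell_+$. An increasing affine map $\ell$ is implemented by a unitary operator $V_\ell$ that fixes $\vac$, with $V_\ell^\dagger j(t)V_\ell=\ell'j(\ell(t))$. The dressed particle in the two static eras is thus $\Omega_\pm(t)=V_{\ell_\pm}^\dagger e^{i\cH_0t}\Omega$. Its \emph{survival amplitude} is
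\begin{equation}\label{A}
A=\langle\Omega_+(t),U(t,t')\Omega_-(t')\rangle ,
\end{equation}
which is independent of $t$ and $t'$ once they lie in the late and early eras. By the mean ergodic theorem, the average of $G(t,t')$ over $t,-t'\in[t_0,2t_0]$ tends to $ZA$ as $t_0\to\infty$. Hence $|A|$ is the exact counterpart of the long-time damping factor of \cite{A07}, and we set $\int\Gamma\,\dd t:=-\ln|A|^2$.

\section{The survival amplitude and decay rates}

\begin{theorem}
Fix $0<g^2<8\pi^2$, $\dm>0$, $\rho$ and a history $H$. Let $A_\eps$ be the survival amplitude for the slowed history $\eps H(\eps t)$. Then, as $\eps\to0$,
\begin{equation}\label{main}
1-|A_\eps|^2=\frac{\eps^2\tau^2}{96\pi^2}\,Q+o(\eps^2),\qquad
Q=\iint_{\mathbb R^2}\dd\eta\,\dd\eta'\left(\frac{H(\eta)-H(\eta')}{\eta-\eta'}\right)^2 ,
\end{equation}
where $H$ is regarded as a function of conformal time and $\tau=g^2\alpha/8\pi$. Moreover $\alpha\ge2/\dm$, and $\alpha\to2/\dm$ as $g\to0$.
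\end{theorem}

Since $Q>0$ unless the universe is static, every expansion damps the propagator at order $\eps^2$. The coefficient $\tau^2$ starts at order $g^4$, so the effect is absent at one loop.

To read off a rate, let $H$ be supported in $[\eta_i,\eta_f]$. Integrating over the pairs with one point outside this interval gives
\begin{equation}\label{horizon}
Q=2\int\dd t\,H^2\Big(\frac1{d_+}+\frac1{d_-}\Big)+Q_{\rm int},\qquad d_+=a(\eta_f-\eta),\quad d_-=a(\eta-\eta_i).
\end{equation}
Here $d_+$ and $d_-$ are the event and particle horizons of the epoch, and $Q_{\rm int}\ge0$ comes from the pairs inside it.

Now consider a long epoch: $H$ is a fixed smooth positive function of $\delta t$ for $0\le t\le1/\delta$, joined to zero by ramps of bounded duration and slope. Then
\[
d_+(t)=\int_t^{t_f}\dd t'\,e^{-\int_t^{t'}H}=H^{-1}+O(\delta),
\]
apart from a term that decays exponentially with $t_f-t$, while $d_-$ grows exponentially. In proper time the kernel of $Q_{\rm int}$ is $f'(t)f'(t')/(f(t)-f(t'))^2\le ce^{-c'|t-t'|}/(t-t')^2$, so $Q_{\rm int}=O(1)$ as $\delta\to0$. Hence $Q=2\int H^3\dd t+O(1)$, with an integral of order $1/\delta$. The part of the damping that grows with the duration corresponds to the rate
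\begin{equation}\label{rate}
\Gamma=\frac{\tau^2H^3}{48\pi^2}.
\end{equation}
In this and the next two formulas the limit of slow expansion is taken first, and the limit of a long epoch second.

\subsection{A universe filled with radiation}

For any ratio of temperature to expansion rate, \eqref{main} applies with the auxiliary history \eqref{Htilde} and its conformal time. When $T=\theta/a\gg H$, the function $\tilde H\simeq2\pi T$ varies slowly on its own time scale, and \eqref{rate} becomes
\begin{equation}\label{thermal}
\Gamma=\frac\pi6\,\tau^2T^3 .
\end{equation}
This can be checked by kinetic theory. A delay $\tau$ of the spherical wave means a cross section $\pi\tau^2$ at low frequency. The collision rate in a Bose gas with occupation numbers $n$ is then $\pi\tau^2\int n(1+n)\,\dd^3k/(2\pi)^3$, which equals \eqref{thermal}.

\subsection{Vacuum effects}

In the de Sitter vacuum, the bound on $\alpha$ gives
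\begin{equation}\label{dS}
\Gamma=\frac{g^4\alpha^2H^3}{3072\pi^4}\ \ge\ \frac{g^4H^3}{768\pi^4\dm^2},
\end{equation}
and the ratio of the two sides tends to one at weak coupling. The rate equals \eqref{thermal} at $T=H/2\pi$. The de Sitter temperature found in \cite{A07} thus survives to all orders, but the factor $e^{-2\pi\dm/H}$ of \eqref{oneloop} does not.

\section{Soft scattering in flat spacetime}

\subsection{Correlations in the ground state}

The vacuum matrix elements of $e^{-s\cH}$ with insertions of $\sigma$ are correlation functions of an Ising model on an interval with free ends \cite{SD,Spohn,BHKP}. Its paths $\sigma_s=\pm1$ flip at rate $\dm/2$, and carry the weight
\begin{equation}
\exp\Big(\frac{\lambda^2}2\iint K(s-s')\sigma_s\sigma_{s'}\Big),\qquad
K(s)=\int_0^\infty\frac{\omega\,\dd\omega}{4\pi^2}\,|\hat\rho(\omega)|^2e^{-\omega|s|}.
\end{equation}
The kernel $K$ is bounded, decreases with $|s|$ and obeys $0<K(s)\le1/4\pi^2s^2$. The model is a limit of ferromagnetic lattice models with pair couplings $J_{xy}$ \cite{SD,HHS}. For these we use four known inequalities.
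\begin{itemize}
\item[(i)] Correlations are nonnegative and increase with the couplings (Griffiths; see \cite{GJ}).
\item[(ii)] $\langle\sigma_x\sigma_y\rangle$ is at most the probability that $x$ and $y$ are connected in independent percolation with bond probabilities $1-e^{-2J}$ \cite{ACCN}.
\item[(iii)] If $0\in B$ and $z\notin B$, then $\langle\sigma_0\sigma_z\rangle\le\sum_{x\in B,\,y\notin B}\langle\sigma_0\sigma_x\rangle\tanh J_{xy}\,\langle\sigma_y\sigma_z\rangle$ (Simon--Lieb, in the form of \cite{DT}).
\item[(iv)] An even correlation is at most the sum over pairings of products of two-point functions \cite{Newman}.
\end{itemize}

\begin{lemma}\label{ising}
Let $0<g^2<8\pi^2$.
\begin{itemize}
\item[\rm(a)] $\cH$ has a unique ground state, $Z>0$ and $2/\dm\le\alpha<\infty$. Also $\alpha\to2/\dm$ as $g\to0$.
\item[\rm(b)] $\limsup_{s\to\infty}s^2C(s)\le\lambda^2\alpha^2/4\pi^2$.
\item[\rm(c)] $\|e^{-s\cH}\sigma e^{-s\cH}\|\le c/s$ for all $s>0$.
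\end{itemize}
\end{lemma}

We claim no novelty for (a) and (b), and prove them to have the precise form that we need. Part (a) follows the ideas of \cite{Spohn,BHKP}. Part (b) is one half of the Shiba relation \cite{SW,SZ}. Part (c) uses the method of multiple reflections \cite{GJ}.

\begin{proof}
(a) In the continuum limit, the percolation in (ii) cuts the line at Poisson points of rate $\dm/2$. It also adds bridges between points $x<y$ with Poisson intensity $2\lambda^2K(x-y)$. The following comparison applies equally at small lattice spacing, with arbitrarily small changes in the constants.

Fix a small $\delta>0$. For each integer $n$, let $x_n$ be the first cut in $[n,n+\delta]$, or $x_n=n$ if there is none. Contract each interval $(x_n,x_{n+1})$ to a site; this can only add connections. Given the cuts, the bridges between different pairs of sites are independent. Sites at distance $l\ge2$ are bridged with probability at most $1-\exp[-2\lambda^2(1+\delta)^2K(l-1-\delta)]$. Neighbouring sites are not directly joined if their window contains a cut and no bridge links them, which has probability bounded below. The model is thus dominated by independent, translation-invariant percolation on $\mathbb Z$, with all $p_l<1$ and
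\[
\limsup_{l\to\infty} l^2p_l\le(1+\delta)^2g^2/8\pi^2<1 .
\]
Such a model has finite mean cluster size \cite{AN,AB}. So $\langle\sigma_s\sigma_{s'}\rangle\le P(s-s')$ for an integrable $P$ that does not depend on the interval.

Let $N_L$ be the partition function for length $L$. The weight of $|m,0\rangle$ on $\ker\cH$ is $\lim N_L^2/N_{2L}$, and if it is positive there is a unique ground state \cite{BHKP}. Let $Y=\lambda^2\int_{-L}^0\int_0^LK\sigma\sigma$ be the interaction between the two halves of $[-L,L]$. Jensen's inequality gives
\[
N_L^2/N_{2L}=\langle e^{-Y}\rangle\ge\exp\Big(-\lambda^2\int_0^\infty sK(s)P(s)\,\dd s\Big)>0 .
\]
Thus $\Omega$ exists and $Z>0$. The Ising correlations converge to those of $\Omega$ as the interval grows, so $\alpha\le\int P<\infty$. By (i), $C(s)$ decreases to $e^{-\dm|s|}$ as $g\to0$, which gives the remaining claims.

(b) Take $B=[-L,L]$ in (iii), and use $\tanh J\le1$ for the two nearest-neighbour bonds leaving $B$. For $s>L$ we get
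\[
C(s)\le C(L)\big[C(s-L)+C(s+L)\big]+\lambda^2\!\int_{|x|<L}\!\dd x\!\int_{|y|>L}\!\dd y\;C(x)K(x-y)C(s-y).
\]
Put $L=\delta s$ with $\delta<1/4$. In the region $|y-s|\le\delta s$ we have $|x-y|\ge(1-2\delta)s$. In all other terms the last factor is at most $C(\delta s)$, because $C$ decreases. Hence
\[
s^2C(s)\le\frac{\lambda^2\alpha^2}{4\pi^2(1-2\delta)^2}+\frac{\varphi(\delta s)}{\delta^2}\,(\delta s)^2C(\delta s),
\]
where $\varphi(L)=2C(L)+\lambda^2\int_{|x|<L}\int_{|y|>L}C(x)K(x-y)$. Since $C$ and $K$ are integrable, $\varphi(L)\to0$. Iteration shows that $s^2C(s)$ is bounded. Letting $s\to\infty$ and then $\delta\to0$ proves (b).

(c) Put $S=e^{-s\cH}\sigma e^{-s\cH}$, and let $X=e^{-s_1\cH}\sigma\cdots e^{-s_l\cH}\sigma\Omega$ with $s_i\ge0$. Then $\langle X,S^{2n}X\rangle$ is a correlation of $2n$ spins with spacing $2s$ and $2l$ further spins. Apply (iv), pairing the further spins first:
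\[
\langle X,S^{2n}X\rangle\le(2n+2l)^{2l}\max(\kappa^{n-l},\kappa^n),\qquad \kappa=2\sum_{i\ge1}C(2si)\le c^2/s^2 .
\]
Taking $2n$-th roots shows that the spectral measure of $S$ in $X$ is supported in $[-\sqrt\kappa,\sqrt\kappa]$.

It remains to see that the vectors $X$ span the whole space. The projection onto their closed span commutes with $\sigma$ and $\cH$. It therefore commutes with $\cH-\sigma\cH\sigma=\dm(2|M\rangle\langle M|-1)$, and so with all operators of the atom. It then commutes with $\cH_0$ and $j(\rho)$ separately. These act irreducibly, since the entire function $\hat\rho$ has only isolated zeros. So the projection is the identity.
\end{proof}

\subsection{Response of the atom to soft radiation}

Write $\sigma(t)=e^{i\cH t}\sigma e^{-i\cH t}$, $\sigma(k)=\int k(t)\sigma(t)\dd t$ and $h_\rho=\rho*h$. The Heisenberg equation gives
\begin{equation}\label{heis}
j_t(h):=U_0(t,0)^\dagger j(h)U_0(t,0)=j(h)+\frac\lambda{2\pi}\int_0^t\dd t'\,h_\rho'(t')\sigma(t').
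\end{equation}
If $h'$ is integrable, this has limits $j_\ini(h)$ and $j_\out(h)$ as $t\to-\infty$ and $t\to+\infty$, with
\begin{equation}\label{inout}
j_\out(h)-j_\ini(h)=\frac\lambda{2\pi}\,\sigma(h_\rho').
\end{equation}
The limits obey the free commutation relations and are translated by $\cH$. Their annihilation parts lower the energy and hence vanish on $\Omega$ (see \cite{DG}). Let $W(h)=e^{ij(h)}$, and define $W_\ini$ and $W_\out$ likewise. Then $J_\ini W(h)\vac=W_\ini(h)\Omega$ defines an isometry with $\cH J_\ini=J_\ini\cH_0$, and similarly for $J_\out$. We do not need these isometries to be onto.

For a function $k$, put $k^\eps(t)=k(\eps t)$. For a Fock vector $\Psi$, let $\Psi^\eps$ be its image under the dilation that takes $j(h)$ to $j(h^\eps)$; this multiplies energies by $\eps$. We use the norms
\[
\|k\|_*=\|k\|_{L^1}+\|k'\|_{L^1}+\|k''\|_{L^1},\qquad \|\Psi\|_*=\|(1+\cH_0)^4\Psi\| .
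\]
The next lemma says that linear response becomes exact on soft states.

\begin{lemma}\label{response}
Let $B(k)=\sigma(k)-\lambda\alpha\,j_\ini(k)$. If $\|k\|_*$ and $\|\Psi\|_*$ are finite, then
\begin{equation}\label{bound}
\|\sigma(k^\eps)J_\ini\Psi^\eps\|+\|B(k^\eps)J_\ini\Psi^\eps\|\le c\,\|k\|_*\|\Psi\|_*
\end{equation}
uniformly in $\eps$, and $B(k^\eps)J_\ini\Psi^\eps\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
\emph{The bound.} Let $R=(1+\cH/\eps)^{-1}$, so that $R^2=\int_0^\infty se^{-s}e^{-s\cH/\eps}\dd s$. By lemma \ref{ising}(c),
\[
\|R^2\sigma R^2\|\le c\eps\iint\dd s\,\dd s'\,\frac{ss'e^{-s-s'}}{\min(s,s')}=c'\eps .
\]
Hence $\|R^2\sigma(k^\eps)R^2\|\le c'\|k\|_{L^1}$. From $[\cH/\eps,\sigma(k^\eps)]=i\sigma((k')^\eps)$ we get
\[
\sigma(k^\eps)R^4=R^2\big[\sigma(k^\eps)R^2+2i\sigma((k')^\eps)R^3-\sigma((k'')^\eps)R^4\big].
\]
This bounds the term with $\sigma$, because $\|R^{-4}J_\ini\Psi^\eps\|=\|\Psi\|_*$. The term with $j_\ini$ has norm $\lambda\alpha\|j(k)\Psi\|\le c\|k\|_*\|\Psi\|_*$.

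\emph{The ground state.} Take $k(t)=1/\pi(1+t^2)$. Then $\sigma(k^\eps)\Omega=\eps^{-1}e^{-\cH/\eps}\sigma\Omega$, so
\[
\|\sigma(k^\eps)\Omega\|^2=\eps^{-2}C(2/\eps),\qquad \|j_\ini(k^\eps)\Omega\|^2=1/16\pi^2 .
\]
The creation part of $j(k)$ is $j(k_+)$, with $k_+(t)=1/2\pi(1+it)$. The overlap of the two vectors is therefore $\langle\Omega,[\sigma(k^\eps),j_\ini(k_+^\eps)]\Omega\rangle$. Write $C(s)=\int e^{-\nu|s|}\dd\mu(\nu)$, so that $\alpha=2\int\dd\mu/\nu$. Since $\sigma(t)$ commutes with $j_t(h)$, equation \eqref{heis} and an integration by parts give
\begin{align*}
\langle\Omega,[\sigma(t),j_\ini(h)]\Omega\rangle&=\frac{i\lambda}\pi\int\dd\mu(\nu)\int_0^\infty\dd s\,\sin(\nu s)\,h_\rho'(t-s)\\
&=\frac{i\lambda}\pi\int\frac{\dd\mu(\nu)}\nu\Big[h_\rho'(t)-\int_0^\infty\dd s\,\cos(\nu s)\,h_\rho''(t-s)\Big].
\end{align*}
Set $h=k_+^\eps$ and $t=u/\eps$, and divide by $\eps$. The result is uniformly bounded. By the Riemann--Lebesgue lemma and dominated convergence, it tends to $i\lambda\alpha k_+'(u)/2\pi$. Integrating against $k(u)$ shows that the overlap tends to $\lambda\alpha/16\pi^2$. Consequently
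\[
\|B(k^\eps)\Omega\|^2=\eps^{-2}C(2/\eps)-\frac{\lambda^2\alpha^2}{16\pi^2}+o(1),
\]
which tends to zero by lemma \ref{ising}(b).

The same holds for all translates of $k$. Their span is dense in the norm $\|\cdot\|_*$, since any function whose Fourier transform is smooth and compactly supported is a convolution of $k$ with a Schwartz function. By \eqref{bound}, $B(k^\eps)\Omega\to0$ for every $k$.

\emph{All states.} We adapt the argument of the Jost--Schroer and Reeh--Schlieder theorems \cite{PCT}. By \eqref{bound} we may assume that $k$ is smooth and compactly supported. Let $h$ be real, smooth and compactly supported, strictly later than the support of $k$. For small $\eps$, equation \eqref{heis} gives $j_\ini(h^\eps)=j_t(h^\eps)$ for all $t$ in the support of $k^\eps$. So $W_\ini(h^\eps)$ commutes with $\sigma(k^\eps)$, and it also commutes with $j_\ini(k^\eps)$. Thus
\[
B(k^\eps)W_\ini(h^\eps)\Omega=W_\ini(h^\eps)B(k^\eps)\Omega\to0 .
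\]

These vectors $W(h)\vac$ span a dense subspace in the norm $\|\cdot\|_*$. Indeed, let $\Phi$ be orthogonal to them in the corresponding scalar product. For any compactly supported $h$, the function $\langle\Phi,e^{i\cH_0t}W(h)\vac\rangle_*$ vanishes for large $t$. It is the boundary value of a bounded analytic function in the upper half plane, so it vanishes for all $t$. The span of all such $W(h)\vac$ is dense in Fock space and invariant under $e^{i\cH_0t}$, so it is a core for $\cH_0^4$. Hence $\Phi=0$, and \eqref{bound} extends the convergence to every $\Psi$.
\end{proof}

\subsection{The time delay}

Call a history \emph{closed} if $f$ can be normalized so that $f(t)=t$ outside a bounded interval $I$. Then $f$ is a smooth diffeomorphism of the circle $\mathbb R\cup\{\infty\}$. We use the following known facts \cite{Segal,GW,BS,FH}. There is a unitary $V$ with $V^\dagger j(t)V=f'(t)j(f(t))$, and it belongs to the von Neumann algebra generated by the $W(h)$ with $h$ supported in $I$. The vector $V\vac$ lies in the domain of all powers of the conformal Hamiltonian $L_0$. It is a squeezed state,
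\begin{equation}\label{squeezed}
V\vac=c\,\exp\Big(\tfrac12\sum_n\kappa_n\,b^\dagger(w_n)^2\Big)\vac,\qquad 1>\kappa_1\ge\kappa_2\ge\dots\ge0,
\end{equation}
with orthonormal one-particle vectors $w_n$. Finally, the energy flux $\mathcal T=\pi\,{:}j^2{:}$, whose integral is $\cH_0$, obeys $V^\dagger\mathcal T(t)V=f'(t)^2\,\mathcal T(f(t))$ up to a c-number.

\begin{proposition}
For a closed history and $\Psi=V\vac$,
\begin{equation}\label{soft}
J_\out\Psi^\eps=J_\ini\big[(1-i\eps\tau\cH_0)\Psi\big]^\eps+o(\eps)
\end{equation}
in norm, with $\tau=\lambda^2\alpha/2\pi$.
\end{proposition}

\begin{proof}
We first prove \eqref{soft} for a coherent state $\Psi=W(h)\vac$, where $h$ is real, smooth on the circle and zero at infinity. We have $(h^\eps)_\rho'=\eps(k_\eps)^\eps$, where $k_\eps$ is the convolution of $h'$ with $\rho(t/\eps)/\eps$. Thus $\|k_\eps\|_*\le\|h'\|_*$ and $\|k_\eps-h'\|_*\to0$. Duhamel's formula and \eqref{inout} give
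\begin{equation}\label{duhamel}
\big[W_\out(h^\eps)-W_\ini(h^\eps)\big]J_\ini\Phi^\eps=\frac{i\eps\lambda}{2\pi}\int_0^1\dd s\;W_\out((1-s)h^\eps)\,\sigma((k_\eps)^\eps)\,J_\ini[W(sh)\Phi]^\eps .
\end{equation}
By \eqref{bound}, the norm of this vector is at most
\begin{equation}\label{dom}
c\,\eps\,\|h'\|_*\sup_{0\le s\le1}\|W(sh)\Phi\|_* .
\end{equation}
Take $\Phi=\vac$ in \eqref{duhamel}. Lemma \ref{response} allows us to replace $\sigma((k_\eps)^\eps)$ by $\lambda\alpha j_\ini((h')^\eps)$. The bound \eqref{dom}, applied to the vector $j(h')W(sh)\vac$, then allows us to replace $W_\out$ by $W_\ini$. The total error is $o(\eps)$, so
\[
J_\out\Psi^\eps-J_\ini\Psi^\eps=\eps\tau J_\ini\Big[i\int_0^1\dd s\,W((1-s)h)\,j(h')\,W(sh)\vac\Big]^\eps+o(\eps).
\]
The bracket is the derivative of $W(h(\cdot+t))\vac=e^{-i\cH_0t}\Psi$ at $t=0$, which is $-i\cH_0\Psi$. This proves \eqref{soft} for coherent states.

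Next we write \eqref{squeezed} as an average of coherent states. Let $\zeta_n$ be independent standard real Gaussian variables, and $w=\sum\sqrt{\kappa_n}\,\zeta_nw_n$. Then
\begin{equation}\label{average}
V\vac=c\,\mathbb E\big[e^{b^\dagger(w)}\vac\big]=c\,\mathbb E\big[e^{\|w\|^2/2}\,W(h_w)\vac\big],
\end{equation}
where $h_w$ is the real function that corresponds to $w$.

To justify this and to pass to the limit, we need regularity of $w$. On one-particle states $L_0$ has the simple eigenvalues $1,2,\dots$. The two-particle component $\sum\kappa_nw_n\otimes w_n$ of $V\vac$ lies in the domain of all powers of $L_0$. Hence $\kappa_n$ decreases faster than any power of $n$, and $\kappa_n\|L_0^{4p}w_n\|$ is bounded for each $p$. Interpolation gives $\|L_0^pw_n\|^2\le\|L_0^{4p}w_n\|^{1/2}$, so
\[
\mathbb E\|L_0^pw\|^2=\sum\kappa_n\|L_0^pw_n\|^2\le c\sum\kappa_n^{1/2}<\infty .
\]
Thus $h_w$ is almost surely smooth on the circle, and the Gaussian norms $\|L_0^pw\|$ have moments of all orders. Also $\mathbb E\,e^{\gamma\|w\|^2/2}=\prod(1-\gamma\kappa_n)^{-1/2}$ is finite for some $\gamma>1$.

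The derivative $\dd/\dd t$ is a smooth vector field on the circle that vanishes to second order at infinity. So \eqref{dom} with $\Phi=\vac$, divided by $\eps$, is bounded by a polynomial in $\|L_0^pw\|$ for some fixed $p$. The same is true of $\|\cH_0W(h_w)\vac\|$. By H\"older's inequality this polynomial times $e^{\|w\|^2/2}$ is integrable. Dominated convergence in \eqref{average} now gives \eqref{soft}.
\end{proof}

\section{Propagation in cosmology}

\subsection{Closed histories}

For a closed history, \eqref{chi} gives $U=V^\dagger U_0V$ and $\Omega_\pm(t)=U_0(t,0)\Omega$. The amplitude \eqref{A} becomes
\[
A=\big\langle U_0(t,0)^\dagger VU_0(t,0)\Omega,\;U_0(t',0)^\dagger VU_0(t',0)\Omega\big\rangle .
\]
For early $t'$ and $h$ supported in $I$, equation \eqref{heis} gives $U_0(t',0)^\dagger W(h)U_0(t',0)\Omega=J_\ini W(h)\vac$. This identity passes to linear combinations and strong limits, and hence to $V$. The same holds for late $t$ with $J_\out$. Slowing the history replaces $f$ by $f(\eps t)/\eps$, and $\Psi=V\vac$ by $\Psi^\eps$. Therefore
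\begin{equation}
A_\eps=\langle J_\out\Psi^\eps,J_\ini\Psi^\eps\rangle .
\end{equation}
Both vectors have unit norm, so $1-|A_\eps|^2$ is the squared norm of the part of the first that is orthogonal to the second. By \eqref{soft},
\begin{equation}\label{variance}
1-|A_\eps|^2=\eps^2\tau^2\big(\|\cH_0\Psi\|^2-\langle\Psi,\cH_0\Psi\rangle^2\big)+o(\eps^2).
\end{equation}

The transformation law of $\mathcal T$ gives $V^\dagger\cH_0V=\cH_0+\int\xi(\eta)\mathcal T(\eta)\dd\eta+\text{const}$, with $\xi=1/a-1$. Moreover
\[
\langle0|\mathcal T(\eta)\mathcal T(\eta')\vac=\frac1{8\pi^2(\eta-\eta'-i0)^4}=\frac1{48\pi^2}\int_0^\infty\dd\omega\,\omega^3e^{-i\omega(\eta-\eta')} .
\]
Since $\dd\xi/\dd\eta=-H$, the variance in \eqref{variance} equals $(48\pi^2)^{-1}\int_0^\infty\omega|\hat H(\omega)|^2\dd\omega$, where $\hat H=\int He^{-i\omega\eta}\dd\eta$. Plancherel's formula and $\int4\sin^2(\omega s/2)s^{-2}\dd s=2\pi|\omega|$ give $Q=2\int_0^\infty\omega|\hat H|^2\dd\omega$. This proves \eqref{main} for closed histories.

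\subsection{General histories}

If the final scale factor differs from the initial one, $f$ is not smooth at infinity and the facts quoted about $V$ no longer apply. We shall close such a history by appending a much slower stage. To control that stage we first need a qualitative adiabatic theorem, which we prove by the method of \cite{Bornemann}.

\begin{lemma}\label{adiabatic}
For every history, $|A_\eps|\to1$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Let $\mathsf D$ be the generator of dilations. Up to a sign, it is the second quantization of $i(\omega\partial_\omega+\frac12)$. We first show that $\Omega$ is in its domain. With $F(\omega)=\sqrt\omega\,\hat\rho(\omega)/2\pi$, commuting $b_\omega$ through $\cH$ gives
\begin{align*}
b_\omega\Omega&=\lambda F(\omega)(\cH+\omega)^{-1}\sigma\Omega,\\
b_\omega b_{\omega'}\Omega&=\lambda(\cH+\omega+\omega')^{-1}\sigma\big[F(\omega)b_{\omega'}+F(\omega')b_\omega\big]\Omega .
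\end{align*}
We have $\|(\cH+\omega)^{-1}\sigma\Omega\|^2\le\alpha/8\omega$. So these vectors are $O(1)$ and $O((\omega+\omega')^{-1/2})$ at low frequency, and decay rapidly at high frequency. The same bounds hold after applying $\omega\partial_\omega$. They are square integrable, and the resulting integrals bound $\|\mathsf D\Omega\|^2$.

Let $f_\eps(t)=f(\eps t)/\eps$ and $\ell_t(s)=f_\eps(t)+f_\eps'(t)s$. Put $\psi(t)=V_{\ell_t}U(t,t')\Omega_-(t')$. Then $\psi=\Omega$ at early times and $\langle\Omega,\psi\rangle=A_\eps$ at late times. In terms of $u=\eps t$,
\[
i\eps\,\partial_u\psi=\big[\cH+\eps Y_\eps(u)\big]\psi,\qquad Y_\eps(u)=H(u)\mathsf D+\lambda\sigma j(r_{\eps,u}),
\]
holds weakly on the common domain of $\cH_0$ and $\mathsf D$. Here
\[
r_{\eps,u}(s)=\eps^{-1}\big[\rho(s)-\rho\big(f_\eps^{-1}(\ell_t(s))-t\big)\big].
\]
By Taylor's formula, $r_{\eps,u}$ converges as a test function when $\eps\to0$, uniformly in $u$.

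The functions $z_\eps(u)=\langle\Omega,\psi\rangle$ obey $iz_\eps'=\langle Y_\eps\Omega,\psi\rangle$, so they are uniformly Lipschitz. Fix a bounded interval of $u$ that contains the expansion. Any sequence $\eps\to0$ has a subsequence along which $z_\eps\to z$ uniformly and $\psi\to\psi_0$ weakly in $L^2(\dd u)$. The equation of motion gives $\langle\cH X,\psi_0\rangle=0$ for $X$ in the common domain, which is a core for $\cH$. Thus $\psi_0=z\Omega$, and $iz'=\langle Y_0\Omega,\Omega\rangle z$. The coefficient is real, so $|z|=1$.
\end{proof}

Let $\vartheta_\eps[f]=\arccos|A_\eps|$. This is the angle between two rays, and such angles obey the triangle inequality. Suppose that a history $f$ consists of stages $f_1$ and $f_2$ separated by a static era. In that era, compare three states: the dressed ground state, the state evolved forward through $f_1$, and the final dressed state evolved backward through $f_2$. For small $\eps$ this gives
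\begin{equation}\label{triangle}
\big|\vartheta_\eps[f]-\vartheta_\eps[f_1]\big|\le\vartheta_\eps[f_2].
\end{equation}

Now let $f$ have total expansion factor $\beta\ne1$. By an affine change of $f$ and a shift of the origin of time, which do not affect $|A|$ or $Q$, we can arrange that $f(t)=t$ at early times and $f(t)=t/\beta$ at late times. Fix a diffeomorphism $p$, depending only on $\beta$, with $p(t)=t$ for $t\le1$ and $p(t)=t/\beta$ for large $t$. Then
\[
f_L(t)=L\,p^{-1}\big(f(t)/L\big)
\]
is closed. For large $L$ it consists of $f$, a static era, and the stage $Lq(t/L)$, where $q(t)=p^{-1}(t/\beta)$. The history $q$ depends only on $\beta$. It has expansion factor $1/\beta$, and $\beta q$ is normalized in the same way as $f$.

Applied to $q$, this construction appends a slowed copy of a history $\tilde q$ with factor $\beta$. Applied to $\tilde q$, it appends a slowed copy of $q$. Fix $L_1>1$ large enough for both, and let $\Theta(\eps)=\max(\vartheta_\eps[q],\vartheta_\eps[\tilde q])$. The result for closed histories and \eqref{triangle} give, for all small $\eps$,
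\[
\Theta(\eps)\le c\eps+\Theta(\eps/L_1).
\]
By lemma \ref{adiabatic}, $\Theta(\eps/L_1^n)\to0$ as $n\to\infty$. Iteration therefore gives $\Theta(\eps)\le c'\eps$.

Return to $f$. The quantity $\sqrt Q$ is a seminorm of $H(\eta)$, invariant under affine changes of $\eta$. Together with \eqref{triangle}, this gives
\[
\big|\vartheta_\eps[f_L]-\vartheta_\eps[f]\big|\le\frac{c'\eps}L,\qquad
\Big|\sqrt{Q[f_L]}-\sqrt{Q[f]}\Big|\le\frac{\sqrt{Q[q]}}L .
\]
For the closed history, $\vartheta_\eps[f_L]/\eps\to\tau\sqrt{Q[f_L]/96\pi^2}$. Letting $\eps\to0$ and then $L\to\infty$ proves \eqref{main} for $f$.

Finally, if $\beta=1$, append a fixed stage with expansion factor $2$, slowed by a factor $L$. The case just proved applies both to this stage and to the combined history, and the same two estimates give \eqref{main}. The statements about $\alpha$ are in lemma \ref{ising}(a). This completes the proof of the theorem.

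\section{Summary and discussion}

We have found the leading damping of the propagator of a two-level particle in a slowly expanding universe, at any coupling $0<g^2<8\pi^2$. The mechanism has two parts. In the proper time of the particle, the expansion turns the conformal vacuum into a squeezed state of soft quanta, whose energy is not sharp. The particle then delays these quanta by the time $\tau$, and the delayed state differs from the original one by the amount \eqref{variance}. The geometry enters only through $Q$, and the interaction only through the polarizability.

For $H,T\ll\dm$ this changes the conclusion of the one-loop analysis. The decay rate is cubic in the expansion rate or the temperature, and is not exponentially small. The damping per e-fold of de Sitter expansion is $(\tau H)^2/48\pi^2$. It is a decay in the sense of \cite{A07,A08}, namely a loss of amplitude from the propagating mode. It does not imply that the upper level is populated at this rate.

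The result has three limitations. It concerns the two-level model \eqref{model} for a particle at rest, so recoil and other corrections in $1/M$ are not included. It is asymptotic in $H/\dm$ and does not replace \eqref{oneloop} when $H$ is comparable to the gap. Finally, the remainder in \eqref{main} is not shown to be uniform in the duration of the expansion. The theorem covers any fixed number of e-folds, but we have not proved an exponential law over the $(\tau H)^{-2}$ e-folds needed for the damping to become of order one.

\end{document}
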